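# Optimal Next-Occurrence and Interval LCP Queries in Linear Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider queries that search a given range of a text $T$ of length $n$ for a given fragment of $T$. They are normally reduced to orthogonal range searching, where the best $O(n)$-word structures need $O(\log^\epsilon n)$ time. We show that strings admit much faster solutions. Starting from the substring grid of Chen, Dai, Mang, Shi, and Xu, we build an $O(n)$-word *layered substring grid* (LSG), which decodes sorted occurrence lists in $O(\log\log\log n)$ time per entry. It gives the following results in linear space.

- The next occurrence of a fragment after a given position, and *interval LCP* queries, take $O(\log\log n)$ time. This is optimal even with $n\log^{O(1)}n$ space. The same time previously required $O(n\log\log n)$ words.
- The $occ$ occurrences of a fragment in a range are reported in $O(\log\log n+occ\cdot\log\log\log n)$ time, down from $O((1+occ)\log^\epsilon n)$.
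- The $z$-phrase LZ77 factorization of a length-$\ell$ fragment takes $O(z\log\log\ell)$ time, down from $O(z\log^\epsilon n)$.

## 1 Introduction

A text index finds the occurrences of a pattern in a preprocessed text $T$. Often only the occurrences in one part of $T$ are wanted. This *position-restricted* problem was introduced by Mäkinen and Navarro [22] and has been studied in reporting [5, 13] and successor [18, 23] versions. Lewenstein [21] surveys the area.

In the *internal* setting, the pattern is itself a fragment of $T$ and is given by its endpoints. Kociumaka, Radoszewski, Rytter, and Waleń [19] find a fragment $x$ inside a fragment $y$ in constant time and linear space when $|y|<2|x|$. Applications such as substring compression [10, 17] need ranges of arbitrary length. We study five such queries.

- $\mathrm{Next}(x,j)$: find the first occurrence of the fragment $x$ starting at or after $j$. The query $\mathrm{Prev}(x,j)$ is symmetric.
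- $\mathrm{IntervalLCP}(i,l,r)$: among the suffixes starting in $[l,r]$, find one with the longest common prefix with the suffix starting at $i$, and return this length.
- $\mathrm{Report}(x,l,r)$: list the occurrences of $x$ starting in $[l,r]$.
- $\mathrm{Compress}(y)$: compute the LZ77 factorization of the fragment $y$.
- $\mathrm{BoundedLCP}(x,y)$: find the longest prefix of $x$ that occurs inside $y$.

The standard solutions turn each suffix into a point (position, lexicographic rank) and apply range successor or range reporting structures. They inherit the trade-offs of these structures. Range successor takes $O(\log^\epsilon n)$ time with $O(n)$ words [23], for any constant $\epsilon>0$, or the optimal $O(\log\log n)$ time with $O(n\log\log n)$ words [26, 13]. Having linear space and optimal time together is open for general point sets. To our knowledge, it was also open for the string queries. We resolve it for Next and IntervalLCP.

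### 1.1 Our Results

**Table 1.** Query times. Space is in words.

| Query | Ours, $O(n)$ space | Section | Previous, $O(n)$ space | Previous, more space |
|---|---|---|---|---|
| Next, Prev | $O(\log\log n)$ | 4.2 | $O(\log^\epsilon n)$ [23] | $O(\log\log n)$¹ [26] |
| IntervalLCP | $O(\log\log n)$ | 4.3 | $O(\log^\epsilon n)$ [17, 23] | $O(\log\log n)$¹ [17, 26] |
| Report | $O(\log\log n+occ\log\log\log n)$ | A.1 | $O((1+occ)\log^\epsilon n)$ [7] | $O(\log\log n+occ)$² [1] |
| Compress | $O(z\log\log\ell)$ | A.2 | $O(z\log^\epsilon n)$ [17, 23] | $O(z\log\log\ell)$³ [20] |
| BoundedLCP | $O(\log\log n\log\log p)$ | A.3 | $O(\log^\epsilon n\log\log p)$ [19] | $O(\log\log n\log\log p)$¹ [19] |

¹ $O(n\log\log n)$ space. ² $O(n\log^\epsilon n)$ space. ³ $O(n\log n)$ space. Here $occ$ counts the reported occurrences, $z$ counts the phrases, $\ell=|y|$, and $p$ is the length of the answer.

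Our starting point is the Basic Substring Structure of Chen et al. [8]. It lays the substrings out on a two-dimensional grid and cuts the grid into blocks that refine the view of substring equivalence in [6]. The distinct blocks have linear total perimeter. Chen et al. use this for dictionary matching. We use it to compress occurrence lists.

Decoding such lists is the bottleneck that Chan, Larsen, and Pătraşcu [7] call *ball inheritance*. Their solution follows skip pointers along one axis, the depth in a tree. In the grid, an occurrence can be extended along two axes. Only a $1/h^2$ fraction of the cells have both endpoints divisible by $h$, while a pointer that moves by $g$ letters has to describe only $O(g)$ letters. Pointer lengths can therefore grow polynomially from one layer to the next, while the space of the layers falls geometrically.

The blocks make this work for every text. We charge a move by the logarithm of a ratio of occurrence counts. This charge is zero inside a block and telescopes along every row and column. The perimeter bound limits the number of pointer targets.

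Several other ingredients are borrowed. Recursing on aligned positions goes back to Grossi and Vitter [15], and decomposing a tree by subtree size to Harel and Tarjan [16]. The search procedures on top of the LSG adapt techniques from [7, 13, 26]. The new part is the two-dimensional pointer scheme of Section 3.

All our queries are deterministic and their bounds are worst-case. All structures can be built in $n\log^{O(1)}n$ expected time.

#### 1.1.1 Optimal Queries

**Theorem 1 (Next and IntervalLCP).** A data structure of $O(n)$ words answers Next, Prev, and IntervalLCP in $O(\log\log n)$ time.

Routine reductions from predecessor search [24] show that this time cannot be improved.

**Theorem 2 (Lower bound).** In the cell-probe model with $\Theta(\log n)$-bit cells, a deterministic structure of $n\log^{O(1)}n$ cells needs $\Omega(\log\log n)$ probes for Next. The same holds for IntervalLCP, even if only the length is returned.

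#### 1.1.2 Other Queries

**Theorem 3 (Report).** A data structure of $O(n)$ words answers Report in $O(\log\log n+occ\cdot\log\log\log n)$ time.

Theorems 1 and 3 also cover Next, Prev, and Report for an explicitly given pattern of length $m$, with $O(m)$ extra time to locate it in the suffix tree.

**Theorem 4 (Compress).** A data structure of $O(n)$ words answers Compress in $O(z\log\log\ell)$ time, and gives the rightmost source of every phrase.

**Theorem 5 (BoundedLCP).** A data structure of $O(n)$ words answers BoundedLCP in $O(\log\log n\log\log p)$ time.

We do not claim that the times in Theorems 3–5 are optimal.

## 2 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words. Letters are integers that fit in a word. Logarithms are binary, and iterated logarithms in bounds are read as at least 1. Text positions start at 0, and $T[a,b)$ is the fragment with positions $a,\dots,b-1$. Lists are indexed from 1.

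**Suffix trees.** We append new letters to $T$ in Section 3.1, so its last letter is unique. Let $\rho(j)$ be the lexicographic rank of the suffix starting at $j$, and let $\mathrm{lcp}(i,j)$ be the length of the longest common prefix of two suffixes. For a node $u$ of the suffix tree, $L(u)$ is the increasing list of positions of the leaves below $u$. Their ranks form an interval $I(u)$.

The *locus* of a substring $x$ is the highest node $u$ whose label has $x$ as a prefix. Then $L(u)$ lists the occurrences of $x$. With $O(n)$ words, we can find in constant time the locus of a fragment [3], lcp values [16], and level ancestors in any $O(n)$-node tree [4].

**Extreme queries.** An *extreme query* on a planar point set specifies a rectangle, a coordinate, and a direction. It returns the point of the rectangle with the smallest or largest value of that coordinate, if there is one. Our point sets have distinct values in each coordinate.

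**Theorem 6 (Known tools).** Let all integers be $n^{O(1)}$.

- **(a)** [9] A bit vector of length $M$ supports rank and select in $O(1)$ time with $O(M)$ bits.
- **(b)** [14, Lemma 3.3; see 7, Section 2.2] A sorted array of $M$ integers has an index of $O(M\log\log n)$ bits. It finds the number of entries below a query value in $O(\log\log n)$ time and $O(1)$ reads of the array.
- **(c)** [11] An array of length $M$ has an $O(M)$-bit encoding that returns the position of a range maximum in $O(1)$ time, without reading the array.
- **(d)** [25, 2] A set of $M$ integers can be stored in $O(M)$ words with predecessor and successor search in $O(\log\log n)$ time and interval emptiness in $O(1)$ time.
- **(e)** [26, 13, with (d) for rank reduction] Extreme queries on $M$ points take $O(\log\log n)$ time with $O(M\log\log n)$ words.
- **(f)** [12] Extreme queries on the graph of a permutation of $M$ elements take $O(1+\log M)$ time with $O(M\log M)$ bits, using wavelet trees for the permutation and its inverse.

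Each instance may use $O(\log n)$ further bits, and the instances share tables of $o(n)$ bits. Each can be built in $M\log^{O(1)}n$ expected time.

## 3 Layered Substring Grid

### 3.1 Grid

Set $e_0=0$ and $e_{i+1}=e_i+1+\lfloor e_i/4\rfloor$. The *scales* are the numbers $h_i=2^{e_i}$, up to the first one, $h_*$, that is at least $\log n$. Since $e_1=1$ and $e_{i+1}\ge 5e_i/4$, there are $O(\log\log\log n)$ scales. Consecutive scales $h$ and $g$ satisfy
$$g=qh\quad\text{for an integer }q\text{ with }2\le q\le 2h^{1/4}.$$

We append between 1 and $h_*$ new, pairwise distinct letters, so that $h_*$ divides the length of the text. As $h_*=O(\log^{5/4}n)$, this affects no bound, and we still write $n$ for the length. Queries refer to the original text.

Fix a scale $h$ and put $N=n/h$. Cut $T$ into $N$ pieces of length $h$ and treat each piece as one letter. Call the result $T_h$. Its grid has a *cell* $(a,b)$, in column $a$ and row $b$, for all multiples $a<b$ of $h$ in $[0,n]$. This cell spells $T[a,b)$. A string spelled by a cell is an *$h$-string*. For an $h$-string $U$, let
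$$L_h(U)=\text{the increasing list of multiples }a\text{ of }h\text{ with }T[a,a+|U|)=U,$$
and let $c_h(U)=|L_h(U)|$. Let $U^-$ be $U$ without its last $h$ letters.

In the grid of [8], applied to $T_h$, two adjacent cells belong to the same *block* exactly when their counts $c_h$ agree. Within a block, all occurrence lists are shifts of one another. Blocks that spell the same strings are translates, and the distinct blocks have total width and height $O(N)$. We use this perimeter bound in the following form.

**Lemma 7.** At scale $h$:

1. At most $2N$ distinct $h$-strings $U$ lie on the bottom boundary of a block, meaning that $|U|=h$ or $c_h(U^-)>c_h(U)$.
2. For any set $\mathcal W$ of $h$-strings, at most $|\mathcal W|+N$ distinct $h$-strings extend a member of $\mathcal W$ by one letter of $T_h$ on the right. The same holds on the left.

### 3.2 Heads

The lists of all blocks can have quadratic total length. We keep a list only where the count crosses a power of two.

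**Definition 8 (Head).** The *level* of an $h$-string $U$ is $\lfloor\log c_h(U)\rfloor$. We call $U$ an *$h$-head* if $|U|=h$ or $U^-$ has a larger level than $U$. For an $h$-string $W$, let $\mathrm{head}_h(W)$ be the shortest $h$-string that is a prefix of $W$ and has the same level.

An *entry* at scale $h$ is a pair $(U,a)$, where $U$ is an $h$-head and $a\in L_h(U)$. We identify it with the cell $(a,a+|U|)$.

**Lemma 9.** There are at most $2N$ heads and at most $N(\log n+1)$ entries at scale $h$. For every $h$-string $W$, the string $V=\mathrm{head}_h(W)$ is an $h$-head, $L_h(W)\subseteq L_h(V)$, and $c_h(V)<2c_h(W)$.

### 3.3 Relationships between Scales

Let $h$ and $g=qh$ be consecutive scales, and keep $N=n/h$. We move each entry outwards in both directions until it reaches the coarser grid.

**Definition 10 (Rounding).** For an entry $(U,a)$ at scale $h$, put
$$b=a+|U|,\qquad a'=g\lfloor a/g\rfloor,\qquad b'=g\lceil b/g\rceil .$$
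Its *offset* is $\delta=a-a'$ and its *rounding* is the $g$-string $W=T[a',b')$. Entries with the same triple $(U,\delta,W)$ form a *group*. The *cost* of the entry is $\log\bigl(c_h(U)/c_g(W)\bigr)$.

A group is an exact copy of a list at the next scale.

**Lemma 11.** The map $a\mapsto a-\delta$ is an order-preserving bijection from the positions of the group $(U,\delta,W)$ to $L_g(W)$. In particular, the group has $c_g(W)$ entries, and costs are nonnegative.

We will spend $O(\log n)$ bits on each group and $O(1+\text{cost})$ bits on each entry. The next two lemmas bound these expenses. The first follows from the perimeter bound, and the second from telescoping along both axes.

**Lemma 12.** There are at most $2q^3N$ groups at scale $h$.

**Lemma 13.** The entries at scale $h$ have total cost $O(q^2N\log n)$.

Appendix B proves Lemmas 7, 9, and 11–13.

### 3.4 Decoding Occurrence Lists

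Heads are referred to by their numbers at each scale.

**Lemma 14.** A structure of $O(q^3N\log n)$ bits supports the following in $O(1)$ time. Given an $h$-head $U$ and an index $t$, it returns a $g$-head $V$, an index $t'$, and an offset $\delta$ with
$$L_h(U)[t]=L_g(V)[t']+\delta .$$

*Proof.* Fix $U$ and let $s=c_h(U)$. Number its groups $1,2,\dots$ by nonincreasing size. Consider group number $j$, with triple $(U,\delta,W)$ and size $f=c_g(W)$. Then $j\le s/f$.

For this group, cut $L_h(U)$ into *segments* of $d=\lceil s/f\rceil$ consecutive entries, the last possibly shorter. There are at most $f$ segments. The group stores:

- the offset $\delta$, the number $d$, and the head $V=\mathrm{head}_g(W)$;
- a bit vector $A$ that has, for each segment, one 1 per group member in that segment, followed by a 0;
- a bit vector $Z$ that marks the members of $L_g(W)$ in $L_g(V)$.

The vector $A$ has at most $2f$ bits, and so does $Z$ by Lemma 9.

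Each entry of the group stores two numbers: $j$, and its rank $k\le d$ among the group members in its segment. They take $O(1+\log(s/f))=O(1+\text{cost})$ bits. We concatenate the binary representations of these numbers, ordered by head and then by index, and mark their boundaries in a parallel bit vector. Each head stores where its entries and its groups begin. All bit vectors get Theorem 6(a).

Given $(U,t)$, read $j$ and $k$ using select on the boundary vector. The entry lies in segment $i=\lceil t/d\rceil$ of its group. Its rank in the group is therefore
$$t^*=\mathrm{select}_0(A,i-1)-(i-1)+k,$$
where $\mathrm{select}_0(A,0)=0$. By Lemma 11, $L_h(U)[t]=L_g(W)[t^*]+\delta$. Return $V$, $t'=\mathrm{select}_1(Z,t^*)$, and $\delta$.

The space is $O(\log n)$ bits per head and group, plus $O(1+\text{cost})$ bits per entry. Lemmas 9, 12, and 13 give the bound. ∎

The LSG consists of Lemma 14 at every scale below $h_*$, together with the explicit lists of all $h_*$-heads.

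**Theorem 15 (Access).** The LSG takes $O(n)$ words. Given a 1-head $U$ and an index $t$, it returns $L_1(U)[t]$ in $O(\log\log\log n)$ time.

*Proof.* Apply Lemma 14 once per scale, read the explicit list at scale $h_*$, and add the offsets.

Since $q\le2h^{1/4}$, scale $h<h_*$ uses
$$O\bigl(q^3(n/h)\log n\bigr)=O\bigl(h^{-1/4}\,n\log n\bigr)$$
bits. The scales are distinct powers of two, so the sum is $O(n\log n)$ bits. By Lemma 9, the explicit lists hold at most $(n/h_*)(\log n+1)=O(n)$ positions. ∎

To build the LSG, construct the suffix tree of each $T_h$, list the $O(n\log n)$ entries, and sort them into groups. A rounding is identified by its locus and length, and its head is an ancestor of that locus. This takes $n\log^{O(1)}n$ time.

## 4 On Querying Extreme Occurrences

We now return to the suffix tree of $T$. The level of a node $u$ is $\lfloor\log|L(u)|\rfloor$. Call $u$ a *head node* if it is the root, a child of the root, or has a smaller level than its parent.

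The non-root head nodes are exactly the loci of the 1-heads, and the root's list is $0,\dots,n-1$. Theorem 15 therefore reads any element of the list of a head node in $O(\log\log\log n)$ time. We call this an *access*.

### 4.1 Problem Decomposition

Regard each position $j$ as the point $(j,\rho(j))$. We reduce each query to $O(1)$ extreme queries, each on a short piece of a list or on a sparse sample. Put
$$\beta=\lceil\log\log n\rceil,\qquad B=2^\beta,\qquad H=B^3 .$$

**Definition 16 (Hub).** The *tier* of a node is $\lfloor\text{level}/\beta\rfloor$. A *hub* is the root or a node with a smaller tier than its parent. Let $\mathrm{hub}(u)$ be the lowest hub among $u$ and its ancestors.

Every hub is a head node. For each hub $v$, we define the following objects.

- **Chunks.** Cut $L(v)$ into chunks of $H$ consecutive entries, the last possibly shorter.
- **Separators.** These are the first positions of all chunks but the first. The chunk *responsible* for a position $j$ is the one starting at the last separator $\le j$, or the first chunk if there is no such separator.
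- **Representatives.** If $v$ has at least two chunks, cut the rank interval $I(v)$ into at most $B$ *slabs* of length $\lceil|L(v)|/B\rceil$, the last possibly shorter. For every chunk and slab that share a point, choose their common points of smallest and largest rank as representatives.

**Lemma 17.** Suppose that $v=\mathrm{hub}(u)$ has at least two chunks. A chunk of $v$ contains a position of $L(u)$ if and only if one of its representatives is in $L(u)$.

**Lemma 18.** With $O(n)$ words, we can do the following for any hub.

1. Decide in $O(1)$ time whether it has a separator in a given interval.
2. Find the chunk responsible for a position in $O(\log\log n)$ time.
3. Answer an extreme query on one of its chunks, or on the set of its representatives, in $O(\log\log n)$ time.

Both lemmas are proved in Appendix B. The LSG is needed for the chunk queries in part 3, because the points of the chunks are too many to store.

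### 4.2 Finding the Next Occurrence

**Lemma 19.** Next and Prev take $O(\log\log n)$ time.

*Proof.* Let $u$ be the locus of $x$ and let $v=\mathrm{hub}(u)$, which is stored at $u$. We need the first position of $L(v)$ in the rectangle $[j,\infty)\times I(u)$.

Query the chunk $C$ responsible for $j$. Earlier chunks lie before $j$, so a point found in $C$ is the answer. If none is found and $C$ is the last chunk, there is no occurrence.

Otherwise, let $s$ be the separator following $C$. Find the representative of smallest position in $[s,\infty)\times I(u)$. By Lemma 17, it exists exactly when a later chunk contains an occurrence, and it lies in the first such chunk. One more query on that chunk gives the answer. Prev is symmetric. ∎

### 4.3 Computing Interval LCP

The *neighbors* of $i$ in a point set are two of its points with position in $[l,r]$: the one of largest rank $\le\rho(i)$ and the one of smallest rank $\ge\rho(i)$. Two extreme queries find those that exist. Among the points of the set with position in $[l,r]$, one of the neighbors maximizes the lcp with $i$.

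**Lemma 20.** IntervalLCP takes $O(\log\log n)$ time.

*Proof.* Consider the $O(\log n)$ hubs on the path from the root to leaf $i$. Each can be reached in constant time by a level ancestor query in the tree of hubs. Call a hub *split* if it has a separator in $[l,r]$. If a hub is not split, all its positions in $[l,r]$ lie in the chunk responsible for $l$.

If the root is not split, the neighbors of $i$ in that chunk of the root give the answer. Assume that the root is split. The last hub on the path has tier 0, so it has fewer than $B$ entries and is not split.

Run a binary search that keeps a split upper end and an unsplit lower end. In $O(\log\log n)$ time, it finds consecutive hubs $v,v'$ on the path such that $v$ is split and $v'$ is not. This does not require the property of being split to be monotone.

Compute the neighbors of $i$ in four sets:

- the chunk of $v'$ responsible for $l$;
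- the chunks of $v$ responsible for $l$ and for $r$;
- the representatives of $v$.

Return the best of these at most eight candidates.

For correctness, let $j^*$ be an optimal position and let $u$ be the lowest common ancestor of leaves $i$ and $j^*$. Since $v$ is split, $L(v)$ meets $[l,r]$. Optimality then places $u$ in the subtree of $v$.

If $u$ is in the subtree of $v'$, then $j^*\in L(v')$, so $j^*$ is in the first set. Otherwise $\mathrm{hub}(u)=v$. Either $j^*$ is in one of the two queried chunks of $v$, or its chunk lies entirely inside $[l,r]$. In the latter case, Lemma 17 gives a representative $j\in[l,r]$ in $L(u)$, and $\mathrm{lcp}(i,j)\ge\mathrm{lcp}(i,j^*)$. So one of the four sets contains an optimal position, and one of its neighbors of $i$ is optimal. ∎

### 4.4 Conclusion

Lemmas 18–20 prove Theorem 1. With Theorem 2, proved in Appendix B, they show that Next and IntervalLCP have query complexity $\Theta(\log\log n)$ for every space bound from $O(n)$ to $n\log^{O(1)}n$.

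The method relies on extending occurrences to the left, so it gives no new bound for arbitrary point sets. Whether Report can reach constant time per occurrence in linear space remains open.

## A More Applications

### A.1 Report

We prove Theorem 3 by combining accesses with the range-maximum recursion used in [7].

**Data structure.** Assign each non-root node to the lowest head node among itself and its ancestors. The nodes assigned to a head node $v$ all have its level $\lambda$. They form a downward path from $v$, since two incomparable ones would give $|L(v)|\ge2^{\lambda+1}$.

For $a\in L(v)$, let $\mathrm{key}(a)$ be the depth of the lowest node of this path whose subtree contains leaf $a$. For a node $u$ on the path, $a\in L(u)$ exactly when $\mathrm{key}(a)\ge\mathrm{depth}(u)$.

For each non-root head node $v$, store Theorem 6(c) on its keys in list order. Also store Theorem 6(b) on every $\beta$-th element of $L(v)$. This is $O(1)$ bits per entry and $O(\log n)$ bits per head, so $O(n)$ words in total by Lemma 9.

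**Query.** Let $u$ be the locus of $x$, assigned to $v$. First find the range of indices of $L(v)$ whose positions lie in $[l,r]$. The index on the samples narrows each endpoint to $O(\beta)$ entries, and binary search finishes with $O(\log\beta)$ accesses. This takes $O(\log\log n+(\log\log\log n)^2)=O(\log\log n)$ time.

Access the position $a$ with the maximum key in the range. If $\rho(a)\notin I(u)$, the range contains no occurrence. Otherwise, report $a$ and recurse on both sides of it. The recursion makes at most $2\,occ+1$ accesses. ∎

### A.2 Compress

We prove Theorem 4. Let $y=T[l,r)$. Its LZ77 factorization is built from left to right. The phrase at position $i$ is the longest nonempty prefix of $T[i,r)$ that also starts in $[l,i)$. If there is none, the phrase is the single letter at $i$.

As in [17], we obtain each phrase after the first from $\mathrm{IntervalLCP}(i,l,i-1)$, truncating the length to $r-i$. The rightmost source of a copied phrase $x$ is $\mathrm{Prev}(x,i-1)$. Theorem 1 thus gives $O(z\log\log n)$ time.

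To replace $n$ by $\ell$, consider each $m=2^{2^s}<n$ with $s\ge1$. Take the windows of length $2m$ that start at multiples of $m$, padding at the end of $T$ if needed. Treat each window as a separate text with its letters renamed to ranks, and build Theorem 1 on it with $\Theta(\log m)$-bit words. Allocate the same $O(m\log m)$ bits to each window, and pack the small words into machine words. This takes $O(n2^s)$ bits for each $s$, and $O(n\log n)$ bits over all $s$.

For a query, choose the least $m=2^{2^s}\ge\ell$ with $s\ge1$. Then $m\le\max(4,\ell^2)$. If $m<n$, some window contains $y$, and we use its structure. Otherwise we use the global structure. In both cases a phrase takes $O(\log\log\ell)$ time. ∎

### A.3 BoundedLCP

We prove Theorem 5, following the doubling approach of [19]. We also use their *prefix-suffix queries*. With $O(n)$ words and $O(1)$ time, these return, as an arithmetic progression, all lengths in a given interval $[d,2d)$ of suffixes of $y$ that are prefixes of $x$.

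Let $x$ start at $i$ and let $y=T[l,r)$. One Next query decides whether a given prefix of $x$ occurs inside $y$. If the first letter does not occur, the answer is empty. Otherwise, use doubling and binary search on $K$ to find the largest $K$ such that $x$ has a prefix of length $2^K$ occurring inside $y$. This takes $O(\log\log p)$ queries.

Let $o$ be the largest length in $[2^K,2^{K+1})$ of a suffix of $y$ that is a prefix of $x$. Put $o=2^K-1$ if there is none. In either case the prefix of length $o$ occurs inside $y$. By the choice of $K$ and $o$, no suffix of $y$ longer than $o$ is a prefix of $x$.

Hence every match of a prefix of $x$ starting in $[l,r-o)$ ends inside $y$, while later starts contribute at most $o$. The answer has length
$$\max\bigl\{o,\ \min\{|x|,\ \mathrm{IntervalLCP}(i,l,r-o-1)\}\bigr\},$$
where an empty range gives 0. ∎

## B Omitted Proofs

**Proof of Lemma 7.** The last letter of $T_h$ is unique, so its suffix tree has $N$ leaves and at most $2N$ edges. A string on a bottom boundary ends one letter below the root or below a branching node. Each edge therefore accounts for one such string, which proves part 1.

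For part 2, let $\mathrm{ext}(W)$ be the number of one-letter right extensions of $W$ in $T_h$. This is its number of children in the uncompacted trie of suffixes, which has at most $N$ leaves. Thus
$$\sum_W\max\{\mathrm{ext}(W)-1,0\}\le N,$$
and so $\sum_{W\in\mathcal W}\mathrm{ext}(W)\le|\mathcal W|+N$. For left extensions, use the trie of the reversed text, which also has at most $N$ leaves. ∎

**Proof of Lemma 9.** Every head lies on a bottom boundary, so Lemma 7 bounds their number. Going up a column, counts never increase. The levels of successive heads in a column therefore strictly decrease within $[0,\log n]$. Each of the $N$ columns thus holds at most $\log n+1$ entries.

By minimality, $V=\mathrm{head}_h(W)$ has length $h$ or a smaller level than $V^-$, so it is a head. It is a prefix of $W$, which gives the inclusion. Equal levels give $c_h(V)<2c_h(W)$. ∎

**Proof of Lemma 11.** If $a$ is in the group, then $a-\delta$ is a multiple of $g$ at which $W$ occurs.

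Conversely, let $a'\in L_g(W)$. The string $W$ contains $U$ at offset $\delta$, a multiple of $h$, so $a'+\delta\in L_h(U)$. Moreover, $0\le\delta<g$ and $|W|=g\lceil(\delta+|U|)/g\rceil$. Hence the entry $(U,a'+\delta)$ rounds to the cell $(a',a'+|W|)$ and belongs to the group. ∎

**Proof of Lemma 12.** In a group $(U,\delta,W)$, the string $W$ extends $U$ by $\xi=\delta/h$ letters of $T_h$ on the left and by some number $\eta$ of letters on the right, where $0\le\xi,\eta<q$. Once $\xi$ and $\eta$ are fixed, $W$ determines the group.

Start from the set of at most $2N$ heads and apply part 2 of Lemma 7 once per added letter. The number of possible strings $W$ is at most $2N+(\xi+\eta)N\le2qN$. There are $q^2$ pairs $(\xi,\eta)$. ∎

**Proof of Lemma 13.** Write $c(a,b)=c_h(T[a,b))$. Give weights to the moves between adjacent cells at scale $h$:
$$\mathrm{up}(a,b)=\log\frac{c(a,b)}{c(a,b+h)}\quad(b<n),\qquad \mathrm{left}(a,b)=\log\frac{c(a,b)}{c(a-h,b)}\quad(a>0).$$
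The weights are nonnegative, and they vanish inside blocks. The up weights of a column telescope to at most $\log n$, and so do the left weights of a row. Each kind therefore has total weight at most $N\log n$.

With the notation of Definition 10, the cost of an entry $(a,b)$ is
$$\log\frac{c(a,b)}{c(a,b')}\;+\;\log\frac{c(a,b')}{c(a',b')}\;+\;\log\frac{c_h(W)}{c_g(W)} .$$

The first term is the sum of $\mathrm{up}(a,b'')$ over $b\le b''<b'$. A fixed move $(a,b'')$ is used only by entries in column $a$ with $b''-g<b\le b''$. There are at most $q$ of them, so the first terms sum to at most $qN\log n$.

The second term is the sum of $\mathrm{left}(a'',b')$ over $a'<a''\le a$. A fixed move $(a'',b')$ is used only by entries with $a''\le a<a''+g$ and $b'-g<b\le b'$. There are at most $q^2$ of them, so the second terms sum to at most $q^2N\log n$.

By Lemma 11 and the inequality $\log x\le x$, the third terms of one group sum to
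$$c_g(W)\log\frac{c_h(W)}{c_g(W)}\le c_h(W).$$
Fix $U$ and $\delta$. The strings $W$ of the corresponding groups are distinct, have equal length, and contain $U$ at offset $\delta$. Their lists $L_h(W)$, shifted by $\delta$, are thus disjoint subsets of $L_h(U)$. There are at most $q$ offsets, so by Lemma 9 the third terms sum to at most
$$q\sum_U c_h(U)\le qN(\log n+1).$$
Adding the three bounds proves the lemma. ∎

**Proof of Lemma 17.** The nodes $u$ and $v$ have the same tier, so $|L(v)|<B\,|L(u)|$. The interval $I(u)$ is therefore at least as long as any slab. Its intersection with a slab is empty, a prefix of the slab, or a suffix of the slab.

Suppose that a chunk has a point in such a prefix. Then its point of smallest rank in that slab is also in the prefix, and this point is a representative. For a suffix, use the point of largest rank. The converse is immediate. ∎

**Proof of Lemma 18.** Tiers strictly decrease along the hubs of a root-to-leaf path. The hub lists thus have total length $S=O(n\log n/\beta)$, and there are $O(n+S/H)=O(n)$ chunks.

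Store all pairs (hub number, separator), encoded as integers in lexicographic order, in Theorem 6(d), and link each to its chunk. This gives parts 1 and 2.

A hub $v$ with at least two chunks has at most $2|L(v)|/H$ chunks, each with at most $2B$ representatives. Hence there are at most $4BS/H=O(n/\log n)$ representatives in total. Prefix both coordinates of each representative with its hub number, and store all of them in one instance of Theorem 6(e). This takes $O(n)$ words.

For each chunk, store the permutation between position order and rank order, its inverse, and Theorem 6(f). Also store Theorem 6(b) for its sorted positions and for its sorted ranks. Since $\log H=O(\beta)$, this is $O(\beta)$ bits per entry and $O(\log n)$ bits per chunk. Together with the LSG, the total is $O(n)$ words.

An element of either sorted array of a chunk is read with one access, using the permutation and $\rho$ for the second array. To answer an extreme query, translate the four sides of the rectangle into indices within the chunk by Theorem 6(b). Then query the permutation, and recover the resulting point with one more access. This takes $O(\log\log n)$ time and $O(1)$ accesses. ∎

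**Proof of Theorem 2.** We use the following bound of Pătraşcu and Thorup [24]. Deterministic successor search among $M$ keys in $[0,M^2)$, with $\Theta(\log M)$-bit cells and $M\log^{O(1)}M$ cells of space, needs $\Omega(\log\log M)$ probes.

Take $M$ to be a power of two, and write each key as a pair $(a,b)\in[0,M)^2$ in lexicographic order. Store the keys in a sorted linked list. For each $a$, tabulate whether some key has first component $a$, and the smallest key with a larger first component. This answers a query $(a,b)$ whenever no key has first component $a$, so assume that one does.

*Next.* Sort the keys by their second components, and let $T$ be the sequence of their first components. Tabulate the key at each position and one occurrence of each letter. For each $b$, tabulate the first position $j_b$ whose key has second component at least $b$. If there is such a position and $\mathrm{Next}(a,j_b)$ finds an occurrence of the letter $a$, that occurrence gives the successor of $(a,b)$. Otherwise the successor is the tabulated key with a larger first component.

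*IntervalLCP.* Use the five letters $0,1,\#,\mathtt{s},\mathtt{t}$, and let $\mathrm{bin}(b)$ be the $\log M$-bit representation of $b$. Let $T$ consist of $\#\,\mathrm{bin}(b)\,\mathtt{s}$ for every key $(a,b)$ in sorted order, followed by $\#\,\mathrm{bin}(b)\,\mathtt{t}$ for every $b\in[0,M)$. Then $n=O(M\log M)$.

For a query $(a,b)$, let $i$ be the start of $\#\,\mathrm{bin}(b)\,\mathtt{t}$. Let $[l,r]$ be the part of $T$ that holds the keys with first component $a$. Both are tabulated. The returned length, minus one, is the length of the longest prefix of $\mathrm{bin}(b)$ shared with a key having first component $a$. It thus identifies the longest binary prefix $P$ that the query shares with any key.

A perfect hash table of $O(M\log M)$ words maps every prefix of every key to the smallest and largest keys with that prefix. If $P$ is the whole query, the query is itself a key. Otherwise, all keys with prefix $P$ differ from the query in the next bit, so they all lie on one side of it. The successor is then the smallest of these keys or the key following the largest.

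Each reduction makes at most one string query and $O(1)$ other probes. Each uses $M\log^{O(1)}M$ cells and has $\log\log n=\Theta(\log\log M)$. The lower bound follows. ∎
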